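\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Chern classes detect transversality]{Chern classes detect transversality\\ for singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sch\"urmann proved an intersection formula and a Verdier-Riemann-Roch theorem for Chern-Schwartz-MacPherson classes under a micro-local ``non-characteristic'' condition. We drop this condition and express the correction term by Segre classes of the scheme of characteristic covectors. We then prove a converse: two local complete intersections in a projective manifold satisfy the intersection formula if and only if they are micro-locally transversal. For Chern-Mather and intersection homology Chern classes we get a necessary and sufficient condition for arbitrary pure-dimensional subvarieties. For arbitrary constructible functions the converse is false, but it becomes true once small perturbations are allowed.
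\end{abstract}

\maketitle

\section{Introduction}
Let $X$ and $Y$ be closed, possibly singular subvarieties of a complex manifold $M$ of dimension $m$, in the analytic or in the algebraic category. Our subject is the exact range of validity of the intersection formula
\begin{equation}\label{intro1}
d^!\left(c_*(X)\times c_*(Y)\right)=c(TM)\cap c_*(X\cap Y)\in H_*(X\cap Y)
\end{equation}
for their Chern-Schwartz-MacPherson classes, and the term by which it fails outside this range. We write $H_*$ for even degree Borel-Moore homology, graded by complex dimension, or for Chow groups in the algebraic case. The map $d^!$ is the refined Gysin map of the diagonal $d:M\to M\times M$. Moreover $c_*:F(X)\to H_*(X)$ is MacPherson's transformation \cite{MP} on constructible functions, and $c_*(X)=c_*(1_X)$.

Call $\alpha\in F(X)$ and $\beta\in F(Y)$ \emph{micro-locally transversal at $x\in M$} if the supports of their characteristic cycles $CC(\alpha)$ and $CC(\beta)$ have no non-zero covector at $x$ in common. This says that $d$ is non-characteristic for $CC(\alpha\times\beta)$ at $x$. Aluffi and Faber \cite{AF,AF2} conjectured (\ref{intro1}) for splayed subvarieties. Sch\"urmann \cite[Thm.~1.2]{S17} proved the more general formula
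\begin{equation}\label{intro2}
d^!\left(c_*(\alpha)\times c_*(\beta)\right)=c(TM)\cap c_*(\alpha\cdot\beta)
\end{equation}
for functions which are micro-locally transversal at every point. We first remove this hypothesis, and then determine to what extent it is necessary for (\ref{intro1}) and (\ref{intro2}).

Let $p:\bP\to M$ be a projective bundle of lines, with $\xi=c_1(\cO(1))$. For a closed subscheme $K\subset\bP$, which is also a closed subscheme of a variety $R$ with $\dim R=\dim\bP$, put
\begin{equation}\label{defS}
\cS(K,R):=\sum_j(-1)^j\,p_*\left(\frac{c(T\bP)}{(1+\xi)^{\dim\bP+1-j}}\cap s_j(K,R)\right)\in H_*(p(K)).
\end{equation}
Here $s_j(K,R)$ is the $j$-dimensional part of the Segre class.

\begin{thm}\label{thm1}
Let $\alpha\in F(X)$ and $\beta\in F(Y)$ be arbitrary. Write $CC(\alpha\times\beta)=\sum_Z a_Z[\Lambda_Z]$, with $\Lambda_Z=T^*_Z(M\times M)$. View $\bP=\bP(T^*M)$ as the projectivized conormal bundle of the diagonal, and let $K_Z=\bP\cap\bP(\Lambda_Z)$ be the scheme-theoretic intersection. Then in $H_*(X\cap Y)$
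$$d^!\left(c_*(\alpha)\times c_*(\beta)\right)=c(TM)\cap\Big(c_*(\alpha\cdot\beta)+(-1)^m\sum_Z a_Z\,\cS(K_Z,\bP(\Lambda_Z))\Big).$$
\end{thm}

Micro-local transversality means that all $K_Z$ with $a_Z\neq0$ are empty, so this contains (\ref{intro2}). The correction term involves alternating sums, and it can vanish although some $K_Z$ are non-empty. Our main result is that this never happens in three basic situations.

For an irreducible variety $V$ let $Eu_V$ be the local Euler obstruction. Let $ic_V=(-1)^{\dim V}\chi(IC_V)$ be the stalkwise Euler characteristic of the intersection complex, normalized to be $1$ on $V_{reg}$. For reducible $V$ both functions are defined by summing over the irreducible components. Then $c_*(Eu_V)$ is the Chern-Mather class and $c_*(ic_V)$ is the intersection homology Chern class. Intersections of varieties carry their reduced structure.

\begin{thm}\label{thm2}
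Let $M$ be projective, or compact K\"ahler in the analytic case, and let $X,Y\subset M$ be pure-dimensional closed subvarieties.
\begin{enumerate}
\item Let $X$ and $Y$ be local complete intersections. More generally, let $\bQ_X[\dim X]$ and $\bQ_Y[\dim Y]$ be perverse. Then (\ref{intro1}) holds if and only if $1_X$ and $1_Y$ are micro-locally transversal.
\item Let $X$ and $Y$ be arbitrary, and let $\eps$ stand for $Eu$ or for $ic$. Then
$$d^!\left(c_*(\eps_X)\times c_*(\eps_Y)\right)=c(TM)\cap c_*(\eps_{X\cap Y})$$
holds if and only if $\eps_X$ and $\eps_Y$ are micro-locally transversal and $\eps_X\cdot\eps_Y=\eps_{X\cap Y}$.
\end{enumerate}
More precisely, let $w$ be the dimension of the set of points where the stated conditions fail. Then the two sides agree in degrees $>w$. In degree $w$ their difference is, up to sign, a non-zero effective cycle, so they differ even in $H_{2w}(M,\bQ)$.
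\end{thm}

One would like to have (1) for all $X$ and $Y$. This is false already for a union of two planes and a smooth quadric in $\bP^4$ (Example \ref{ex:planes}). What remains true without any assumption on the singularities is that the formula cannot hold \emph{stably} at a non-transversal intersection.

\begin{thm}\label{thm3}
For arbitrary $\alpha,\beta\in F(\bP^m)$ the following are equivalent:
\begin{enumerate}
\item $\alpha$ and $\beta$ are micro-locally transversal.
\item Formula (\ref{intro2}) holds for $\alpha$ and $g_*\beta$, for all $g\in PGL_{m+1}(\bC)$ near the identity.
\item The function $g\mapsto\chi(\bP^m;\alpha\cdot g_*\beta)$ is constant near the identity.
\end{enumerate}
\end{thm}

A local version, valid in every manifold, is Theorem \ref{stable}. As in \cite{S17}, the intersection formulas are special cases of results about pullbacks. The next theorem removes the hypothesis from the Verdier-Riemann-Roch theorem \cite[Thm.~1.4]{S17} and gives its converse for perverse sheaves. We put $\dim\emptyset=-\infty$.

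\begin{thm}\label{thm4}
Let $f:M\to N$ be any morphism of complex (algebraic) manifolds of dimensions $m$ and $n$. Let $V\subset N$ be closed and $\gamma\in F(V)$, with $CC(\gamma)=\sum_Z a_Z[T^*_ZN]$.
\begin{enumerate}
\item Let $K_Z\subset M\times\bP(T^*_ZN)$ be the subscheme of pairs $(x,[\lambda])$ defined by the equations $\lambda\in T^*_{f(x)}N$ and $\lambda\circ df_x=0$. It is also a subscheme of $\bP=\bP(f^*T^*N)$. Then in $H_*(f^{-1}(V))$
\begin{equation}\label{VRR}
\frac{c(TM)}{c(f^*TN)}\cap f^!c_*(\gamma)-c_*(f^*\gamma)=(-1)^{m+n}\sum_Z a_Z\,\cS\big(K_Z,M\times\bP(T^*_ZN)\big).
\end{equation}
\item Let $M$ be projective or compact K\"ahler, and let $\gamma=\chi(P)$ for a perverse sheaf $P$. Let $Z_j$ be the closure of the support of $\cH^{-j}(P)$. Then $f$ is non-characteristic for $CC(\gamma)$ if and only if the left side of (\ref{VRR}) vanishes and $\dim f^{-1}(Z_j)\le j+m-n$ for all $j$.
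\end{enumerate}
\end{thm}

Correction terms have a long history. For a regular embedding of algebraic or compact analytic spaces, Sch\"urmann \cite[Thm.~0.1]{S02} expressed the defect through Verdier specialization to the normal bundle, extending the hypersurface formula of Parusi\'nski and Pragacz \cite{PP}. That formula is our starting point. We pass from it to the conormal bundle by a Fourier transform, which makes the defect computable from $CC(\gamma)$ by intersection theory. Segre class formulas of the shape (\ref{defS}) are due to Aluffi \cite{Al19,Al26} in the case where $f$ is a section of a vector bundle and $\gamma$ is the indicator function of the zero section. They rest on a Cayley hypersurface, as does the work of Callejas-Bedregal, Caraballo, Morgado and Seade \cite{CCMS}. Liao \cite{Li} treats the related Riemann-Hurwitz defect of maps without blow-up.

In the converse direction, Aluffi and Faber \cite{AF} showed that (\ref{intro1}) characterizes splayedness for curves on a surface. For smooth $X$ and $Y$, Theorem \ref{thm2}(1) comes down to the positivity of the Milnor number of a singular complete intersection \cite{Lo}. We know of no earlier converse for singular $X$ and $Y$ of arbitrary dimension and codimension. Our local analysis uses a version for perverse sheaves of the Milnor fibrations in \cite{Lo} and in the work of Damon and Mond \cite{DM}. The polar variety argument for $Eu$ follows ideas of Kleiman-Thorup \cite{KT} and Gaffney-Kleiman \cite{GK}. The proof of Theorem \ref{thm3} is modelled on the topological Radon transforms of Brylinski \cite{Br} and Ernstr\"om \cite{Er}.

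Section 2 states the results for a closed embedding, deduces the theorems above, and gives examples. The formula is proved in Section 3 and the positivity of its leading term in Section 4.

\section{Defect classes of constructible functions}
From now on $i:M\to N$ is a closed embedding of manifolds of dimensions $m$ and $n=m+r$, with $r\ge1$. Let $\pi:E\to M$ be the normal bundle, with zero section $o$. Identify $E^*$ with $T^*_MN$, and let $p:\bP=\bP(E^*)\to M$. For a closed subvariety $V\subset N$ put $V_0=V\cap M$.

Characteristic cycles are normalized by $CC(Eu_Z)=(-1)^{\dim Z}[T^*_ZN]$, and $|CC(\gamma)|$ denotes the support. For $\gamma\in F(V)$ we write $CC(\gamma)=\sum_Z a_Z[T^*_ZN]$, the sum being locally finite in the analytic case.

\begin{defn}
Let $K_Z=\bP\cap\bP(T^*_ZN)$, as a subscheme of $\bP(T^*N)$. The \emph{characteristic locus} of $\gamma$ is the closed subvariety
$$\Sigma(\gamma)=\bigcup_{a_Z\ne0}p(K_Z)\subset V_0.$$
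It is empty exactly when $i$ is non-characteristic for $CC(\gamma)$.
\end{defn}

Let $t:\cD\to\bC$ be the deformation of $N$ to $E=\{t=0\}$, with projection $q:\cD\to N$. If $(y,u)$ are local coordinates with $M=\{u=0\}$, then $\cD$ has coordinates $(y,v,t)$ and $q(y,v,t)=(y,tv)$. The \emph{Verdier specialization} of $\gamma$ is the nearby cycle function $Sp(\gamma)=\psi_t(q^*\gamma)\in F(E)$. It is $\bC^*$-invariant and restricts to $i^*\gamma$ on the zero section (\cite{Ve}, \cite[Sec.~1]{S02}). Define $\Phi(\gamma)\in F(E)$ and $\mu(\gamma)\in F(\bP)$ by
\begin{align*}
\Phi(\gamma)&=Sp(\gamma)-\pi^*i^*\gamma,\\
\mu(\gamma)(x,[\zeta])&=\chi\big(\{v\in E_x\mid\zeta(v)=1\};Sp(\gamma)\big)-\gamma(x),
\end{align*}
where $\chi(\,\cdot\,;\delta)$ is the Euler characteristic weighted by $\delta$.

\begin{thm}\label{formula}
The function $\Phi(\gamma)$ is supported in $E|\Sigma(\gamma)$, so that there is a \emph{defect class}
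$$D(\gamma):=c(E)^{-1}\cap o^!c_*(\Phi(\gamma))\in H_*(\Sigma(\gamma)).$$
It has the following properties.
\begin{enumerate}
\item Its image in $H_*(V_0)$ is $c(E)^{-1}\cap i^!c_*(\gamma)-c_*(i^*\gamma)$.
\item In $H_*(\Sigma(\gamma))$ one has
$$D(\gamma)=p_*\big((1+\xi)^{-1}\cap c_*(\mu(\gamma))\big)=(-1)^r\sum_Z a_Z\,\cS(K_Z,\bP(T^*_ZN)).$$
\end{enumerate}
\end{thm}

For algebraic or compact analytic spaces, (1) is \cite[Thm.~0.1]{S02}. We give a Lagrangian proof in Section 3, which needs no compactness and also yields the statement about supports.

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm4}(1)]
For Theorem \ref{thm1} take $i=d$, so that $E=TM$, and use $c_*(\alpha\times\beta)=c_*(\alpha)\times c_*(\beta)$ (see \cite[Sec.~2]{S17}). For Theorem \ref{thm4}(1) take the graph $i:M\to M\times N$ of $f$ and the function $1_M\times\gamma$. Then $E=f^*TN$ has rank $n$, and
$$CC(1_M\times\gamma)=(-1)^m\sum_Z a_Z[M\times T^*_ZN],\qquad i^!c_*(1_M\times\gamma)=c(TM)\cap f^!c_*(\gamma).\qedhere$$
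\end{proof}

We turn to the leading term. Let $V$ have pure dimension $b$. Call $(V,\eps)$ \emph{admissible} if $\eps$ is $Eu$ or $ic$, or if $\eps=1$ (the indicator function) and $\bQ_V[b]$ is perverse. The last condition holds for local complete intersections \cite[Thm.~5.1.20]{Di}. Put
\begin{align*}
\Sigma^\eps&=\Sigma(\eps_V)\cup\overline{\{i^*\eps_V\ne\eps_{V_0}\}},\\
D^\eps&=D(\eps_V)+c_*(i^*\eps_V-\eps_{V_0})\in H_*(\Sigma^\eps).
\end{align*}
By Theorem \ref{formula}, the image of $D^\eps$ in $H_*(V_0)$ is $c(E)^{-1}\cap i^!c_*(\eps_V)-c_*(\eps_{V_0})$.

\begin{defn}
Let $\Sigma$ be a non-empty variety of dimension $w$. A class in $H_*(\Sigma)$ is \emph{definite of sign} $\sigma\in\{\pm1\}$ if its part of degree $w$ is $\sum_W e_W[W]$ with $\sigma e_W>0$ for every $w$-dimensional irreducible component $W$ of $\Sigma$.
\end{defn}

For a perverse sheaf $P$ on $N$, with $Z_j$ as in Theorem \ref{thm4}, consider the condition
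\begin{equation}\label{dim}
\dim(Z_j\cap M)\le j-r\quad\text{for all }j.
\end{equation}

\begin{thm}\label{positive}
\begin{enumerate}
\item Let $(V,\eps)$ be admissible, with $\Sigma^\eps$ non-empty of dimension $w$. Then $D^\eps$ is definite. Its sign is $(-1)^{b-r-w}$ if $\dim V_0=b-r$, and $-1$ otherwise.
\item Let $P$ be perverse and satisfy (\ref{dim}), with $\Sigma(\chi(P))$ non-empty of dimension $w$. Then $D(\chi(P))$ is definite of sign $(-1)^{r+w}$.
\item If $P$ is perverse and $\Sigma(\chi(P))$ is empty, then (\ref{dim}) holds.
\end{enumerate}
\end{thm}

No compactness is assumed here. The proof is given in Section 4.

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm4}(2)]
A definite class on a $w$-dimensional subvariety of a compact K\"ahler manifold has non-zero image in $H_{2w}(M,\bQ)$, as one sees by integrating the $w$-th power of the K\"ahler form. Capping with a total Chern class does not change the leading term.

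For Theorem \ref{thm2} apply Theorem \ref{positive}(1) to $i=d$ and $V=X\times Y$. This pair is admissible, $\eps_V=\eps_X\times\eps_Y$, and the difference of the two sides is the image of $c(TM)\cap D^\eps$. For Theorem \ref{thm4}(2) apply parts (2) and (3) to the graph of $f$ and the perverse sheaf $\bQ_M[m]\boxtimes P$.
\end{proof}

The next result shows that, for every constructible function, the non-characteristic condition is the weakest open condition forcing the defect class to vanish. We work analytically, in a coordinate chart of $N$ around $x\in M$.

\begin{thm}\label{stable}
Let $\gamma$ be any constructible function. Then $x\notin\Sigma(\gamma)$ if and only if, for every affine transformation $g$ close enough to the identity, the class $D(g^*\gamma)$ vanishes on a neighbourhood of $x$.
\end{thm}

\begin{proof}
Being non-characteristic is an open condition, which gives one direction.

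Suppose $x\in\Sigma(\gamma)$. Among the finitely many $Z$ with $a_Z\ne0$ and $x\in p(K_Z)$, choose one of maximal dimension. Choose a non-zero $\lambda\in T^*_ZN\cap T^*_MN$ at $x$. Arbitrarily close to $\lambda$ there is a $\lambda'\in T^*_ZN$ based at a smooth point $x'$ of $Z$ which lies on no other member of this finite collection. Take $g$ close to the identity with $g(x)=x'$ and $g^*\lambda'=\lambda$, and put $Z'=g^{-1}(Z)$.

The components of $CC(\gamma)$ outside the collection stay non-characteristic at $x$. So near $x$ we have
$$\Sigma(g^*\gamma)=\Sigma(1_{Z'})\ni x,\qquad D(g^*\gamma)=\pm a_Z\,D(1_{Z'}).$$
Since $Z'$ is smooth near $x$, this class is non-zero on every neighbourhood of $x$ by Theorem \ref{positive}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) implies (2) by openness and (\ref{intro2}). (2) implies (3) because $c_*(g_*\beta)\in H_*(\bP^m)$ does not depend on $g$. We show that (3) implies (1).

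Let $G=PGL_{m+1}(\bC)$. The function $R(g)=\chi(\bP^m;\alpha\cdot g_*\beta)$ is the direct image under $G\times\bP^m\to G$ of the pullback $\Gamma$ of $\alpha\times\beta$ by the submersion $(g,x)\mapsto(x,g^{-1}x)$. Up to a global sign, $CC(R)$ is the direct image in $T^*G$ of the refined intersection of $CC(\Gamma)$ with $T^*G\times T^*_{\bP^m}\bP^m$ (see \cite[Prop.~9.4.2]{KS}, \cite{Ken}).

Let $\Lambda$ and $\Lambda'$ be components of $|CC(\alpha)|$ and $|CC(\beta)|$. Outside the zero section of $T^*G$, their contribution to this intersection is supported on
$$I(\Lambda,\Lambda')=\{(g,\lambda,\lambda')\in G\times\Lambda\times\Lambda'\mid\lambda=-g_*\lambda'\ne0\}.$$
The group $G$ is transitive on non-zero covectors. So $I(\Lambda,\Lambda')$ is a fibre bundle over $(\Lambda\setminus0)\times(\Lambda'\setminus0)$, with fibres of pure dimension $\dim G-2m$. The intersection is therefore proper and has positive multiplicities.

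In the right invariant trivialization of $T^*G$, the point $(g,\lambda,\lambda')$ maps to $(g,\mathrm{mom}(\lambda))$, where $\mathrm{mom}:T^*\bP^m\to\mathfrak{g}^*$ is the moment map. This map identifies the non-zero covectors with the nilpotent endomorphisms of rank one. Hence the image determines $\lambda$ and $\lambda'$, and different pairs $(\Lambda,\Lambda')$ contribute different irreducible components to $CC(R)$. So nothing cancels. If $R$ is constant near the identity, then no $I(\Lambda,\Lambda')$ has a point over the identity, and this is (1).
\end{proof}

We finish this section by showing that the hypotheses of the converse statements cannot be dropped.

\begin{ex}\label{ex:planes}
In $\bP^4$ consider the planes $A=\{x_3=x_4=0\}$ and $B=\{x_1=x_2=0\}$, which meet in a single point $x_*$. Let $X=A\cup B$, and let $Y$ be the smooth quadric $x_0x_3+x_1x_2+x_4^2=0$. Then
$$CC(1_X)=[T^*_A\bP^4]+[T^*_B\bP^4]-[T^*_{x_*}\bP^4].$$
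The covector $dx_3$ at $x_*$ is conormal to $A$ and to $Y$, so $1_X$ and $1_Y$ are not micro-locally transversal.

The curve $X\cap Y$ consists of two lines and a smooth conic, which meet only in $x_*$. So $c_*(X\cap Y)=[X\cap Y]+4[x_*]$. On the other hand $c_*(X)=c_*(A)+c_*(B)-[x_*]$. In $c(TM)^{-1}\cap d^!(c_*(X)\times c_*(Y))$ each plane contributes its intersection with $Y$ plus $2[x_*]$, and the point contributes $0$. Thus (\ref{intro1}) holds in the Chow group of $X\cap Y$.
\end{ex}

\begin{ex}
Let $X\subset\bP^3$ be the cone over a smooth conic. Then $Eu_X$ vanishes at the vertex. If $Y$ is a general plane through the vertex, then $Eu_X$ and $Eu_Y$ are micro-locally transversal, but $Eu_{X\cap Y}$ takes the value $2$ at the vertex. So the second condition in Theorem \ref{thm2}(2) does not follow from the first.

If instead $Y$ is the vertex itself, then both sides of (\ref{intro2}) vanish for $\alpha=Eu_X$ and $\beta=1_Y$, although these are not micro-locally transversal. So effectivity of the characteristic cycles alone does not give a converse to (\ref{intro2}).
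\end{ex}

\begin{ex}
Let $L\subset N=\bP^2$ be a line, let $M\subset L$ be a point, and let $P$ be the extension by zero of $\bQ_{L\setminus M}[1]$. This is a perverse sheaf for which the left side of (\ref{VRR}) vanishes, although $i$ is characteristic. So the dimension condition in Theorem \ref{thm4}(2) is needed.
\end{ex}

\section{Specialization of Lagrangian cycles}
This section contains the proof of Theorem \ref{formula}. We use the following known facts.

\begin{itemize}
\item[(L1)] The transformation $c_*$ commutes with proper direct images. For a submersion $g$ one has $c_*(g^*\alpha)=c(T_g)\cap g^*c_*(\alpha)$. For $\alpha$ on a manifold $N$ one has
$$\sum_j(-1)^jc_j(\alpha)=c(T^*N)\cap s_*(CC(\alpha)),$$
where $s_*$ is the Segre class of a conic cycle (\cite{MP,Sab,Ken}, see \cite[Sec.~2, 3]{S17}).
\item[(L2)] If $f:M\to N$ is non-characteristic for $CC(\gamma)$, then $(-1)^{m-n}CC(f^*\gamma)$ is obtained from $CC(\gamma)$ by a proper intersection followed by a finite direct image, along $T^*N\leftarrow f^*T^*N\to T^*M$ \cite[Thm.~3.3]{S17}. In particular, if $\pm CC(\gamma)$ is effective, then $|CC(f^*\gamma)|$ is the set of all pullbacks of covectors in $|CC(\gamma)|$.
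\item[(L3)] If $t$ is a submersion to $\bC$, then $CC(\psi_t\alpha)=\lim_{\tau\to0}CC(\alpha|\{t=\tau\})$. The limit is the fibre at $0$ of the closure of this family in the relative cotangent bundle \cite[Thm.~4.3]{Sab}.
\item[(L4)] For a $\bC^*$-invariant $\delta\in F(E)$, define its Fourier transform $\hat\delta\in F(E^*)$ by
$$\hat\delta(x,\zeta)=\chi(\{\zeta=0\}\cap E_x;\delta)-\chi(\{\zeta=1\}\cap E_x;\delta).$$
Then $CC(\hat\delta)=(-1)^rCC(\delta)$ under the canonical isomorphism $T^*E\simeq T^*E^*$, given locally by $(y,v;\eta,\zeta)\mapsto(y,\zeta;\eta,-v)$ (\cite[Cor.~7.25]{Br}, \cite[Thm.~5.5.5 and Exercise IX.7]{KS}).
\end{itemize}

Let $C_Z$ be the normal cone of $T^*_ZN\cap E^*$ in $T^*_ZN$. The symplectic form identifies the normal bundle of the Lagrangian submanifold $E^*\subset T^*N$ with $T^*E^*\simeq T^*E$, and we view $C_Z$ as a subscheme of this space. The first formula of the next lemma is well known (compare \cite{Sab,Gi}).

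\begin{lem}\label{sp}
One has $CC(Sp(\gamma))=\sum_Z a_Z[C_Z]$, and $i^!c_*(\gamma)=o^!c_*(Sp(\gamma))$ in $H_*(V_0)$.
\end{lem}

\begin{proof}
Use local coordinates as in Section 2, and write covectors on $N$ as $\eta\,dy+\zeta\,du$. Then $E^*=\{u=0,\ \eta=0\}$. For $t\ne0$, the map $q$ identifies the fibre $\cD_t$ with $N$. A covector $\eta\,dy+\zeta\,dv$ at $(y,v,t)$ corresponds to a point of $T^*_ZN$ if and only if $(y,tv;\eta,\zeta/t)\in T^*_ZN$. Since $T^*_ZN$ is conic, this is equivalent to
$$(y,tv;t\eta,\zeta)\in T^*_ZN.$$
So the closure $\cC_Z$ of this family in the relative cotangent bundle of $\cD$ is the deformation of $T^*_ZN$ to the normal cone $C_Z$. Now (L3) gives the first formula.

The Segre class of the conic cycle $\sum a_Z[\cC_Z]$ lies in $H_*(q^{-1}(V))$. Its Gysin restrictions to $t=1$ and $t=0$ are $s_*(CC(\gamma))$ and $s_*(CC(Sp(\gamma)))$. Pull it back along the regular embedding $M\times\bC=\{v=0\}\subset\cD$. This gives a class in $H_*(V_0\times\bC)$, whose restrictions to $t=1$ and $t=0$ coincide. Gysin maps commute with each other, so
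$$i^!s_*(CC(\gamma))=o^!s_*(CC(Sp(\gamma))).$$
The tangent bundles of $N$ and of $E$ have the same Chern classes on $M$. Hence the second formula follows from (L1).
\end{proof}

Over $M\setminus\Sigma(\gamma)$, the cones $C_Z$ with $a_Z\ne0$ lie in $\{\zeta=0\}$. There every component of $CC(Sp(\gamma))$ is the conormal space of a union of fibres of $\pi$. So $Sp(\gamma)$ is constant on these fibres, equal to its value on the zero section. This proves that $\Phi(\gamma)$ is supported in $E|\Sigma(\gamma)$.

By (L1) we also have
\begin{equation}\label{const}
c(E)^{-1}\cap o^!c_*(\pi^*\gamma_0)=c_*(\gamma_0)\quad\text{for }\gamma_0\in F(V_0).
\end{equation}
Together with Lemma \ref{sp}, this proves part (1) of Theorem \ref{formula}. Part (2) is the content of the next two lemmas, in which $\Sigma=\Sigma(\gamma)$, $\Phi=\Phi(\gamma)$ and $\mu=\mu(\gamma)$.

\begin{lem}
One has $D(\gamma)=p_*\big((1+\xi)^{-1}\cap c_*(\mu)\big)$ in $H_*(\Sigma)$.
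\end{lem}

\begin{proof}
Let $\rho:\bP(E)\to M$ be the projection, and put $\omega=c_1(\cO_{\bP(E)}(1))$ and $Q=\rho^*E/\cO_{\bP(E)}(-1)$. The function $\Phi$ is $\bC^*$-invariant and vanishes on the zero section. So it comes from a function $\varphi\in F(\bP(E)|\Sigma)$. Put $\kappa=c_*(\varphi)$. We show that both sides are equal to
\begin{equation}\label{both}
c(E)^{-1}\cap\rho_*(c_{r-1}(Q)\cap\kappa).
\end{equation}

Let $\sigma:\cO_{\bP(E)}(-1)\to\bP(E)$ be the bundle projection, with zero section $o'$. Let $bl:\cO_{\bP(E)}(-1)\to E$ be the blow-up of the zero section. Then $\Phi=bl_*(\sigma^*\varphi-o'_*\varphi)$. By (L1),
$$c_*(\sigma^*\varphi-o'_*\varphi)=(1-\omega)\cap\sigma^*\kappa+\omega\cap\sigma^*\kappa=\sigma^*\kappa.$$
The excess intersection formula \cite[Thm.~6.3]{Fu} now gives $o^!c_*(\Phi)=\rho_*(c_{r-1}(Q)\cap\kappa)$. So $D(\gamma)$ is equal to (\ref{both}).

Let $p_1,p_2$ be the projections of $\bP(E)\times_M\bP$, and let $I$ be the incidence divisor. It has class $\omega+\xi$ and is smooth over $\bP(E)$. The affine hyperplane $\{\zeta=1\}\subset E_x$ has Euler characteristic $1$ and is isomorphic to $\bP(E_x)\setminus\bP(\ker\zeta)$. Hence
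$$\mu=p_{2*}\big((1-1_I)\cdot p_1^*\varphi\big).$$
Applying (L1) to $p_1$ and to $p_1|I$, we get
$$c_*\big((1-1_I)\cdot p_1^*\varphi\big)=\frac{c(E^*\otimes\cO_\bP(1))}{1+\omega+\xi}\cap p_1^*\kappa=c(Q^*\otimes\cO_\bP(1))\cap p_1^*\kappa.$$
Here $c(Q^*\otimes\cO_\bP(1))=\sum_jc_j(Q^*)(1+\xi)^{r-1-j}$. Divide by $1+\xi$ and push forward by $p_1$. The terms with $j<r-1$ have degree at most $r-2$ in $\xi$, so they give zero. The last term gives $c_{r-1}(Q)c(E)^{-1}\cap\kappa$, because $p_{1*}(1+\xi)^{-1}=(-1)^{r-1}c(E)^{-1}$. Applying $\rho_*$, we obtain (\ref{both}) again.
\end{proof}

\begin{lem}
In $H_*(\bP|\Sigma)$ one has
$$c_*(\mu)=(-1)^r\sum_Z a_Z\sum_j(-1)^j\frac{c(T\bP)}{(1+\xi)^{n-1-j}}\cap s_j(K_Z,\bP(T^*_ZN)).$$
\end{lem}

\begin{proof}
Put $\delta=Sp(\gamma)$. Since $\delta$ is $\bC^*$-invariant and $\chi(\bC^*)=0$, we have $\chi(\{\zeta=0\}\cap E_x;\delta)=\gamma(x)$. So the pullback of $\mu$ to $E^*\setminus0$ is $-\hat\delta$. Pulling back along $E^*\setminus0\to\bP$ introduces a second sign, by (L2). Hence, by (L4) and Lemma \ref{sp}, the pullback of the cycle $CC(\mu)$ is the restriction of $(-1)^r\sum a_Z[C_Z]$ to $E^*\setminus0$.

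Over $E^*\setminus0$, the cone $C_Z$ is the pullback of the normal cone $C'_Z$ of $K_Z$ in $\bP(T^*_ZN)$. The symplectic form has weight one under scalar multiplication on $T^*N$. So the identification of normal vectors with covectors descends to $\bP$ with a twist by $\cO(1)$. Therefore
$$CC(\mu)=(-1)^r\sum_Z a_Z[C'_Z\otimes\cO(-1)]$$
as cycles in $T^*\bP$.

The cone $C'_Z$ has pure dimension $n-1$. From the isomorphism $\bP((C'_Z\oplus1)\otimes\cO(-1))\simeq\bP(C'_Z\oplus1)$ and \cite[Ex.~4.1.5]{Fu} one gets
$$s_*(C'_Z\otimes\cO(-1))=\sum_j(1-\xi)^{-(n-1-j)}\cap s_j(C'_Z).$$
Multiply by $c(T^*\bP)$ and change signs in odd degrees, as in (L1).
\end{proof}

Since $\dim\bP=n-1$, this completes the proof of Theorem \ref{formula}.

\section{Positivity of the leading term}
In this section we prove Theorem \ref{positive}. Sheaves have rational coefficients, and $SS$ denotes the micro-support. We need the following standard results.

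\begin{itemize}
\item[(P1)] For a perverse sheaf $P$, the cycle $CC(\chi(P))$ is effective, with support $SS(P)$. The restriction of $P$ to a non-characteristic submanifold of codimension $k$, shifted by $[-k]$, is perverse \cite[Sec.~10.3]{KS}.
\item[(P2)] For holomorphic $g$, the functor $\phi_g(\cdot)=R\Gamma_{\{\mathrm{Re}\,g\ge0\}}(\cdot)|\{g=0\}$ commutes with proper direct images. It vanishes at points where $dg$ is not in the micro-support. On complex constructible complexes it is the perverse t-exact vanishing cycle functor. Suppose $P$ is perverse, $g(x)=0$, and the graph of $dg$ meets $SS(P)$ in an isolated point over $x$. Then $\phi_gP$ is, near $x$, a non-zero skyscraper in degree $0$, whose dimension is the intersection multiplicity with $CC(\chi(P))$ (\cite[Sec.~8.6, 10.3]{KS}, \cite{S04}).
\item[(P3)] If $B\subset\bC^m$ is a closed ball and $K\in{}^pD^{\le0}$ is constructible near $B$, then $H^j(B,K)=0$ for $j>0$ \cite[Thm.~10.3.8]{KS}.
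\item[(P4)] Nearby cycles commute with restriction to a submanifold which is transversal to a Whitney stratification adapted to the coefficients and to the special fibre \cite[Lem.~4.3.4]{S03}.
\end{itemize}

Let $\gamma$ be $\eps_V$ or $\chi(P)$. In all cases $\pm CC(\gamma)$ is effective. Put $\Lambda=|CC(\gamma)|$. Fix a Whitney stratification of $N$ adapted to all functions, sheaves and subvarieties under consideration, including $M$. Then $\Lambda$ is contained in the union of the conormal bundles of the strata.

\begin{lem}\label{slice}
Let $T\subset N$ be a submanifold transversal to all strata. Then every $\lambda\in\Lambda$ conormal to $M\cap T$ is conormal to $M$. The characteristic locus of $\gamma|T$ for the embedding $M\cap T\subset T$ is $\Sigma(\gamma)\cap T$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda_M+\lambda_T$, with $\lambda_M$ conormal to $M$ and $\lambda_T$ conormal to $T$. The stratum $S$ through the base point lies in $M$. Both $\lambda$ and $\lambda_M$ are conormal to $S$, hence so is $\lambda_T$. By transversality $\lambda_T=0$. The second claim follows from the first and (L2).
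\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}(3)]
Let $W$ be an irreducible component of $Z_j\cap M$, of dimension $w$, and let $x\in W$ be general. Choose $T$ of codimension $w$, transversal to $W$ at $x$. Near $x$ it is transversal to all strata. By Lemma \ref{slice}, $M\cap T$ is non-characteristic for $P$ near $x$. So are its small translates in a chart at $x$.

One of these translates passes through a point near $x$ where $\cH^{-j}(P)\ne0$. The restriction of $P[-r-w]$ to it is perverse by (P1), so it has no cohomology in positive degrees. Hence $r+w-j\le0$.
\end{proof}

We prove (1) and (2) together. Let $(\Sigma',D',\gamma_0)$ be $(\Sigma^\eps,D^\eps,\eps_{V_0})$ in case (1) and $(\Sigma(\gamma),D(\gamma),i^*\gamma)$ in case (2). The function $\Phi'=Sp(\gamma)-\pi^*\gamma_0$ is supported in $E|\Sigma'$. By (\ref{const}),
$$D'=c(E)^{-1}\cap o^!c_*(\Phi').$$
So the coefficient $e_W$ of a component $W$ of maximal dimension $w$ is the generic value of $\Phi'$ on $E|W$.

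Suppose first that we are in case (1) and $\dim V_0>b-r$. The function $Sp(\eps_V)$ is supported on the normal cone of $V$ along $V\cap M$, which has dimension $b$. So $\Phi'$ has generic value $-1$ over every component of $V_0$ of maximal dimension. These components therefore lie in $\Sigma'\subset V_0$. They are exactly the $W$, and the claim follows.

From now on we assume $\dim V_0=b-r$ in case (1). The case $\eps=1$ is then case (2) for $P=\bQ_V[b]$, so we may assume that $\eps$ is $Eu$ or $ic$.

\subsection*{Reduction to an isolated point}
Near a general point of $W$ choose analytic coordinates $(y,z,u)$ such that $M=\{u=0\}$ and $\Sigma'=W=\{y=0,\ u=0\}$ is a stratum. The slices $T_a=\{z=a\}$ are transversal to all strata.

Restriction to $T_a$ preserves our hypotheses, with $b$ replaced by $b-w$ and $P$ by $(P|T_a)[-w]$. Indeed, Euler obstructions and intersection complexes commute with transversal slices, and (\ref{dim}) is preserved because $Z_j\cap M$ is a union of strata. By Lemma \ref{slice}, the new $\Sigma'$ is a single point.

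Let $\psi_v$ be the nearby cycle function of $(y,\tau)\mapsto\gamma(y,a,\tau v)$ at $\tau=0$. Apply Sard's theorem to the strata of an adapted Whitney stratification of $\cD$, and use (P4). For almost all $(a,v)$ this gives $\psi_v(y)=Sp(\gamma)(y,a,v)$. Fix $a$ such that this holds for almost all $v$, and such that $(0,a,v)$ is a general point of $E|W$ for almost all $v$.

After replacing $N$ by $T_a$ and renaming, we are in the following situation. The manifold $N$ is a neighbourhood of $0\in\bC^m\times\bC^r$, with projection $h(y,u)=u$ and fibres $M_u$. We have $M=M_0$ and $\Sigma'=\{0\}$. For general $v$,
\begin{equation}\label{e}
\psi_v-\gamma_0=e\cdot1_{\{0\}},\qquad e=e_W.
\end{equation}
We must show that $(-1)^{b-r}e>0$ in case (1), and $(-1)^re>0$ in case (2).

Fix a general $v$. By Sard's theorem, $M\times\bC v$ is transversal to all strata outside $M$. Stratified critical values of a holomorphic function are locally isolated. So, near $0$, the fibre $M_{\tau v}$ is transversal to all strata for $0<|\tau|\ll1$. Next choose a small closed ball $B\subset\bC^m$ around $0$, and then a much smaller open ball $U\subset\bC^r$ around $0$. The parameter $\tau$ is always chosen last. Consider
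$$\Xi=\{(y,u,\zeta)\mid(y,u)\in B\times U,\ \zeta\ne0,\ (y,u;0,\zeta)\in\Lambda\}.$$
Over $u=0$ this set lies over $y=0$. So it stays away from $\partial B$ and is finite over the complement of the zero section in $T^*U$. Its image $L$ there is closed, conic and analytic. It is isotropic, since the canonical one-form vanishes on $\Lambda$. Hence
\begin{equation}\label{Xi}
\dim\Xi=\dim L\le r.
\end{equation}
The projection $\Delta\subset U$ of $L$ is a nowhere dense analytic subset, and $\tau v\notin\Delta$.

\subsection*{The local direct image}
For a perverse sheaf $P$ with $SS(P)=\Lambda$ put $\cG=Rh_*(P|B\times U)$. Then $\cG_0=P_0$, and $\cG_{\tau v}$ is the stalk at $0$ of the nearby cycles of $P|M\times\bC v$. By (P3),
\begin{equation}\label{artin}
P|M_u\in{}^pD^{\le-k}\quad\Longrightarrow\quad\cH^j(\cG)_u=0\text{ for }j>-k.
\end{equation}

\begin{lem}\label{image}
Suppose that $M$ is characteristic for $P$ at $0$. Then there is a distinguished triangle $\cG'\to\cG\to A$ with the following properties. The complex $\cG'$ has locally constant cohomology sheaves, all in degrees $<-r$. The complex $A$ is perverse, is locally constant outside $\Delta$, and is not locally constant near $0$. In particular $\cH^j(\cG)=\cH^j(A)$ for $j\ge-r$.
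\end{lem}

\begin{proof}
Let $\varrho=|y|^2$. We claim that at the points of $\partial B\times U$,
$$(c\,d\varrho,\zeta)\in SS(P)\text{ with }c\in\bR\quad\Longrightarrow\quad c=0,\ \zeta=0.$$
For $u=0$ we get $c=0$ because $\partial B$ is transversal to the strata of $M$, and then $\zeta=0$ because $\Sigma(\gamma)=\{0\}$. By compactness the claim holds for all $u$ in a small $U$.

Let $K$ be the extension by zero of $P|B\times U$. By the claim and \cite[Prop.~5.4.14]{KS}, $SS(K)$ contains no covector $(0,\zeta)\ne0$ over $\partial B\times U$. So $SS(\cG)$ is contained in the union of $L$ and the zero section \cite[Prop.~5.4.4]{KS}. It follows that the $\bR$-constructible complex $\cG$ is complex constructible \cite[Thm.~8.5.5]{KS}.

Let $L'$ be the union of $L$ and the micro-supports of all ${}^p\cH^j(\cG)$. It has dimension at most $r$. Given $(u,\zeta)\in T^*U$ with $\zeta\ne0$, put
$$g(u')=\zeta(u'-u)+Q(u'-u)$$
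for a general quadratic form $Q$. The map $(u',Q)\mapsto dg(u')\in T^*U$ is a submersion where $u'\ne u$. So near $u$ the graph of $dg$ meets $L'$ at most in $(u,\zeta)$.

We have $\phi_g\cG=Rh_*\phi_{g\circ h}K$. By (P2), over a neighbourhood of $u$ the complex $\phi_{g\circ h}K$ is a sum of non-zero skyscrapers in degree $0$. There is one for each of the finitely many $y$ with $(y,u,\zeta)\in\Xi$. Thus $\phi_g\cG$ is a skyscraper in degree $0$, which is non-zero exactly when $(u,\zeta)\in L$.

Now use the t-exactness of $\phi_g$ and apply (P2) to each ${}^p\cH^j(\cG)$. For $j\ne0$ its micro-support lies in the zero section, so it is locally constant. For $j=0$ its micro-support outside the zero section is $L$, which has a point over $0$.

Finally $P|M_{\tau v}\in{}^pD^{\le-r}$ by (P1). So (\ref{artin}) shows that ${}^p\cH^j(\cG)=0$ for $j>0$. Take $A={}^p\cH^0(\cG)$ and $\cG'={}^p\tau_{<0}\,\cG$.
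\end{proof}

\subsection*{Proof of Theorem \ref{positive}(2)}
By (\ref{dim}) and semicontinuity of the fibre dimension, $\dim(Z_j\cap M_u)\le j-r$ near $0$ for all $u$ and $j$. This means $P|M_u\in{}^pD^{\le-r}$. By (\ref{artin}) and Lemma \ref{image}, $A=\cA[r]$ for a constructible sheaf $\cA$.

Since $A$ is perverse, the cosupport condition shows that $\cA$ has no non-zero local section supported in $\Delta$. The complement of $\Delta$ in any ball is connected. Hence every stalk of $\cA$ injects into a nearby generic stalk.

Suppose that $\cA_0$ had the generic rank. Near $0$, the map from the constant sheaf with fibre $\cA_0$ to $\cA$ is injective outside $\Delta$, hence everywhere. By the bound on the ranks it would be an isomorphism, contradicting Lemma \ref{image}. As $\chi(\cG')$ is constant, we conclude that
$$(-1)^re=(-1)^r\big(\chi(\cG_{\tau v})-\chi(\cG_0)\big)=\dim\cA_{\tau v}-\dim\cA_0>0.\eqno\square$$

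\subsection*{Proof of Theorem \ref{positive}(1)}
Put $b_0=b-r=\dim V_0$.

If $b_0=0$, then $h|V$ is finite at $0$, of some degree $k\ge1$. The fibre over $\tau v$ consists of $k$ smooth points of $V$, so $e=k-1$. If $k=1$, then $h|V$ is a local isomorphism, which contradicts $0\in\Sigma'$. Hence $e>0$.

Now let $b_0>0$. If $M$ is non-characteristic at $0$, then $\Phi(\eps_V)=0$. In that case $e=\eps_V(0)-\eps_{V_0}(0)$, which is non-zero because $0\in\Sigma'$. So it suffices to prove two statements:
\begin{itemize}
\item[(a)] $(-1)^{b_0}e\ge0$.
\item[(b)] If $M$ is characteristic at $0$, then $e\ne0$.
\end{itemize}

\medskip\noindent\emph{The case $\eps=ic$.}
Let $P=IC_V$, and let $\Psi$ be the nearby cycle complex of $P|M\times\bC v$, shifted by $[-r]$. It is perverse on $M$, because $(P|M\times\bC v)[1-r]$ is perverse outside $M$. It is supported on $V_0$, and $\chi(\Psi)=(-1)^{b_0}\psi_v$.

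The map $h|V$ has fibres of dimension $b-r$, so it is open and its Milnor fibres along $V_0$ are non-empty. Hence the inclusion $\bQ_V\subset\cH^{-b}(P)$ induces an inclusion $\bQ_{V_0}\subset\cH^{-b_0}(\Psi)$. So the intersection complex of each irreducible component of $V_0$ is a composition factor of $\Psi$.

By (\ref{e}), the Euler characteristic functions of the remaining composition factors add up to $(-1)^{b_0}e\cdot1_{\{0\}}$. By (P1) these factors are skyscrapers at $0$, and there are $(-1)^{b_0}e$ of them. This proves (a).

If $e=0$, then $\Psi$ is an iterated extension of intersection complexes of positive-dimensional varieties. Therefore
\begin{equation}\label{zero}
\cH^{-r}(\cG)_{\tau v}=\cH^0(\Psi)_0=0.
\end{equation}
Suppose that $M$ is also characteristic at $0$. By Lemma \ref{image} and (\ref{zero}), $A$ is non-zero and supported in $\Delta$. Let $\Delta'$ be an irreducible component of its support, of dimension $k<r$. At a general point $u\in\Delta'$ we have
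$$\cH^{-k}(\cG)_u=\cH^{-k}(A)_u\ne0.$$

On the other hand, $\dim(Z_j\cap h^{-1}(\Delta'))\le j-1$ for all $j$. For $j<b$ this is the strict support condition for $IC_V$. For $j=b$ it holds because $\dim(V\cap h^{-1}(\Delta'))\le k+b_0<b$. For $j>b$ the set $Z_j$ is empty. So for general $u\in\Delta'$ we get $\dim(Z_j\cap M_u)\le j-1-k$, that is, $P|M_u\in{}^pD^{\le-k-1}$. This contradicts (\ref{artin}), and (b) follows.

\medskip\noindent\emph{The case $\eps=Eu$.}
Here $\Lambda=T^*_VN$. By (L2), the cycle $(-1)^{b_0}CC(Eu_V|M_{\tau v})$ is effective. Its support consists of the $(y,\eta)$ with $(y,\tau v;\eta,\zeta)\in\Lambda$ for some $\zeta$. By (L3) and (\ref{e}), its limit for $\tau\to0$ is
\begin{equation}\label{limit}
[T^*_{V_0}M]+(-1)^{b_0}e\,[T^*_0M].
\end{equation}
The limit is effective. Since $b_0>0$, the fibre $T^*_0M$ is not a component of $T^*_{V_0}M$. This proves (a).

For (b), suppose that $M$ is characteristic at $0$. Choose a general $\ell\in(\bC^m)^*$. Then $(y,\ell)\notin T^*_{V_0}M$ for $y$ near $0$. The set
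$$\Gamma=\{(y,u;\eta,\zeta)\in\Lambda\mid\eta\in\bC\ell\}$$
is cut out of $\Lambda$ by $m-1$ equations, so its components have dimension at least $r+1$. Let $\Gamma_1$ be a component containing a non-zero characteristic covector at $0$. It is conic. Let $\Pi\subset N$ be the image of $\bP(\Gamma_1)$. This is an irreducible analytic set through $0$.

We claim that $\dim\Pi\ge r$. By (\ref{Xi}), $\Gamma_1$ is not contained in $\{\eta=0\}$. Call a point of $V$ \emph{good} if $V$ is smooth and $h|V$ is a submersion there. Good points are dense, because $h|V$ has fibres of dimension $b-r$. So the part of $\Lambda$ over the other points has dimension at most $n-1$. As $\ell$ is general, this part meets $\Gamma\setminus\{\eta=0\}$ in dimension at most $(n-1)-(m-1)=r$. Hence a general point of $\Gamma_1$ lies over a good point. At a good point, $\eta$ is injective on the conormal space, so the fibre of $\Gamma$ is at most a line. Thus $\bP(\Gamma_1)\to\Pi$ is generically injective, which proves the claim.

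Next, $\Pi\cap M=\{0\}$ near $0$. Indeed, at the other points of $M$ the embedding is non-characteristic and $Eu_V|M=Eu_{V_0}$. By (L2), every non-zero covector of $\Lambda$ at such a point restricts to a non-zero covector of $T^*_{V_0}M$, and this is not a multiple of $\ell$.

It follows that $h|\Pi$ is finite at $0$, and that its image contains a neighbourhood of $0\in\bC^r$. So there are points $(y_\tau,\tau v)\in\Pi$ with $y_\tau\to0$, each carrying a non-zero covector of $\Gamma$. This covector has $\eta\ne0$, because $M_{\tau v}$ is non-characteristic. After rescaling, $\eta=\ell$. Hence $(0,\ell)$ lies in the support of the limit cycle (\ref{limit}). It does not lie in $T^*_{V_0}M$, so $e\ne0$. This proves (b), and completes the proof of Theorem \ref{positive}.\qed

\end{document}
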